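\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\si}{\sigma}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\gs}{\Gamma_\sigma}
\newcommand{\mi}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title[A scalar proof of quantum Beckner interpolation]{A scalar proof of the interpolation between quantum modified logarithmic Sobolev and Poincar\'e inequalities}
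\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Lu proved that, for a primitive quantum Markov semigroup with GNS detailed balance, the Beckner constants $\alpha_p$, $1<p\le2$, are comparable to the spectral gap uniformly in $p$ and converge to the modified log-Sobolev constant as $p\to1^+$. We give a short proof of this theorem. After one change of variables, both sides of Beckner's inequality are finite sums of scalar functions of eigenvalues. The lower bound for $\alpha_p$ then follows from Taylor's formula and the Cauchy--Schwarz inequality, with a better constant than the original one. The limit follows from one more scalar estimate and compactness. We use no log-Sobolev inequality, interpolation theorem, Araki--Lieb--Thirring inequality or monotonicity of R\'enyi divergences.
\end{abstract}

\maketitle

\section{Introduction}

An open quantum system that is weakly coupled to a thermal bath relaxes to equilibrium along a quantum Markov semigroup (QMS). The speed of relaxation depends on how the distance to equilibrium is measured. For the variance it is given by the spectral gap $\lambda$, and for the relative entropy by the modified log-Sobolev (MLSI) constant $\alpha_1$. Beckner's inequalities, with constants $\alpha_p$, fill the range between the two. This note gives an elementary proof that they do so in the quantum setting.

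\subsection{Classical Beckner inequalities}
The family was introduced in \cite{Bec} for Gaussian measures and studied for Markov chains by Bobkov and Tetali \cite{BT}. For a finite reversible chain, Diaconis and Saloff-Coste \cite{DSC} showed that the spectral gap controls the log-Sobolev constant up to the logarithm of the least stationary probability. Adamczak, Polaczyk and Strzelecki \cite{APS} proved that the MLSI implies Beckner's inequalities and that $\alpha_p\to\alpha_1$ as $p\to1^+$. They also give the classical form of the bound $\alpha_p\ge(p-1)\lambda/p$.

\subsection{Quantum functional inequalities}
Building on the weighted $L_p$ framework of \cite{OZ,KT}, Li and Lu \cite{LL} defined quantum Beckner inequalities. Their interpolation theorem \cite[Lemma 3.18, Theorems 3.20 and 3.25]{LL} concerns a primitive QMS with GNS detailed balance whose invariant state $\si$ has least eigenvalue $\smin$. It states that
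\begin{equation}\label{eq:LL}
\max\Big\{\frac{1}{2p(2-\log\smin)},\frac{p-1}{p}\Big\}\lambda\le\alpha_p\le\frac\lambda2\quad(1<p\le2),
\qquad \lim_{p\to1^+}\alpha_p=\alpha_1 .
\end{equation}

In \cite{LL}, the first lower bound combines three results: the log-Sobolev estimate of Temme, Pastawski and Kastoryano \cite{TPK}, which rests on complex interpolation and a noncommutative Rothaus lemma; the quantum Stroock--Varopoulos inequality of Beigi, Datta and Rouz\'e \cite{BDR}; and the monotonicity of the sandwiched R\'enyi divergence in its order. The second lower bound has a separate proof, which uses the Araki--Lieb--Thirring inequality. For the limit, one shows that an extremizer exists whenever $\alpha_p<\lambda/2$, and expands both sides of the inequality to second order along extremizers that approach the identity.

The log-Sobolev estimate can also be obtained from the exact constant of the depolarizing semigroup \cite[Theorem 25]{BDR}. Gao and Wang \cite{GW} recently derived it from a convexity inequality for weighted $L_p$ norms. Either argument replaces only the first of the three results above. For semigroups that are symmetric with respect to a trace, Gao, Junge, Xu and Zhang \cite{GJXZ} deduce Beckner's inequality from the MLSI by an integral representation, on their way to $L_p$-Poincar\'e inequalities.

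\subsection{Main results}
We prove \eqref{eq:LL} for every invariant state $\si$. The two lower bounds are replaced by a single stronger one (Theorem \ref{thm:main}):
\[
\alpha_p\ge\frac{\lambda}{c_p},\qquad c_p:=\frac{p-(2-p)\,\smin^{2-2/p}}{p-1}.
\]
The other results of \cite{LL}, such as those on stability and transport distances, are not considered here.

The proof rests on a change of variables. As a function of the observable $X$, the norm $\norm{X}_{p,\si}$ is a sandwiched quantity, which is why operator inequalities appear in \cite{LL}. In terms of $A=(\si^{1/2p}X\si^{1/2p})^p$, however,
\[
\norm{X}_{p,\si}^p=\tr A,\qquad \norm{X}_{1,\si}=\tr\big(\si^{1-1/p}A^{1/p}\big).
\]
These are two moments of one positive function $f$ on a classical probability space with measure $\mu$. Put $\theta=1-1/p$, and let $\sS_\theta(A)$ and $\sE_\theta(A)$ be the entropy and energy sides of Beckner's inequality. The whole proof of the lower bound is the chain
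\begin{equation}\label{eq:chain}
\sS_\theta(A)\overset{\text{Taylor}}{\le}c_p\Var_\mu\big(\sqrt f\,\big)
\overset{\text{Poincar\'e}}{\le}\frac{c_p}{\lambda}\,\sE_{1/2}(A)
\overset{\text{Cauchy--Schwarz}}{\le}\frac{c_p}{\lambda}\,\sE_\theta(A).
\end{equation}
In the same variables, $\sE_\theta$ can be compared with $\sE_0$ term by term. This gives the limit $p\to1^+$ without extremizers or second-order expansions.

The two representations that we use have known origins. The measure $\mu$ is that of Nussbaum and Szko\l a \cite{NS}, and the same eigenvector overlaps enter the computation of the depolarizing log-Sobolev constant in \cite{BDR}. The spectral formula for the Dirichlet form, together with the last step of \eqref{eq:chain}, is the known mechanism behind $L_p$-regularity \cite{Bar,BDR}; a version of the formula appears in \cite[Section 2.2]{LL}. We derive both from scratch. Our contribution is to apply them directly to Beckner's inequality, at a fixed $A$.

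\subsection{Layout and notation}
Section \ref{sec:pre} recalls the definitions and Alicki's normal form of the generator, which is the only input beyond textbook material. Section \ref{sec:main} contains the theorem and its proof, and Section \ref{sec:disc} some comments. We use the following notation.
\begin{itemize}
\item All operators are $d\times d$ matrices with $d\ge2$. The identity is $\mi$, and $X>0$ means that $X$ is positive definite.
\item The state $\si>0$ has eigenvalues $\si_k$ and orthonormal eigenvectors $v_k$.
\item For real $s$ we put $\gs^s(X)=\si^{s/2}X\si^{s/2}$. The KMS inner product is $\ip XY_\si=\tr(X^*\gs(Y))$.
\item The conjugate exponent of $p$ is $\hat p=p/(p-1)$, and $\mu[\,\cdot\,]$ is the expectation under $\mu$.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum Markov semigroup}
A QMS is a semigroup $e^{t\cL}$ of unital completely positive maps. It satisfies $\si$-GNS detailed balance if $\cL$ is self-adjoint for the inner product $\tr(\si X^*Y)$. It is primitive if $\si$ is its only invariant state of full rank. We assume both properties throughout.

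\begin{lemma}[Alicki \cite{Ali}; see {\cite[Theorem 3.1]{CM}}]
There are finitely many matrices $V_j$ and real numbers $\omega_j$ such that $\si V_j\si^{-1}=e^{-\omega_j}V_j$ and
\begin{equation}\label{eq:alicki}
\cL(X)=\sum_j\Big(e^{-\omega_j/2}V_j^*[X,V_j]+e^{\omega_j/2}[V_j,X]V_j^*\Big).
\end{equation}
\end{lemma}

By functional calculus,
\begin{equation}\label{eq:comm}
\si^sV_j=e^{-s\omega_j}V_j\si^s\qquad(s\in\mathbb R).
\end{equation}
Hence the KMS adjoint of $[V_j,\cdot\,]$ is $B\mapsto e^{-\omega_j/2}V_j^*B-e^{\omega_j/2}BV_j^*$, and \eqref{eq:alicki} becomes
\begin{equation}\label{eq:ibp}
-\ip{Y}{\cL X}_\si=\sum_j\ip{[V_j,Y]}{[V_j,X]}_\si .
\end{equation}
Thus $-\cL$ is positive semidefinite for the KMS inner product. Its kernel is $\mathbb C\mi$, since a non-scalar self-adjoint $U$ in the kernel would give a second invariant state, proportional to $\gs(\mi+\ep U)$. The spectral gap $\lambda$ is the least nonzero eigenvalue of $-\cL$. The spectral theorem gives the Poincar\'e inequality
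\begin{equation}\label{eq:PI}
\lambda\big(\ip YY_\si-|\tr(\si Y)|^2\big)\le-\ip{Y}{\cL Y}_\si .
\end{equation}

\subsection{Quantum entropy and Dirichlet form}
We keep the normalizations of \cite{LL}. For $X>0$ and $p>1$, set
\[
\norm X_{p,\si}^p=\tr\big(\gs^{1/p}(X)^p\big),\qquad \norm X_{1,\si}=\tr(\si X),\qquad
I_{\hat p,p}(X)=\gs^{-1/\hat p}\big(\gs^{1/p}(X)^{p-1}\big),
\]
and define the entropy and the Dirichlet form by
\[
\cS_p(X)=\hat p\,\big(\norm X_{p,\si}^p-\norm X_{1,\si}^p\big),\qquad
\cE_p(X)=-\frac{p\hat p}{4}\ip{I_{\hat p,p}(X)}{\cL X}_\si .
\]
For $p=1$, with $\rho=\gs(X)$, set
\[
\cS_1(X)=\tr\big(\rho(\log\rho-\log\si)\big)-\tr(\rho)\log\tr(\rho),\qquad
\cE_1(X)=-\frac14\ip{\log\rho-\log\si}{\cL X}_\si .
\]

\begin{definition}
For $p\ge1$, let $\alpha_p$ be the largest constant such that
\begin{equation}\label{eq:bec}
\alpha_p\,\cS_p(X)\le\cE_p(X)\qquad\text{for all }X>0 .
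\end{equation}
For $p>1$ this is the quantum $p$-Beckner inequality, and for $p=1$ it is the MLSI.
\end{definition}

\section{The interpolation theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $e^{t\cL}$ be a primitive QMS with $\si$-GNS detailed balance. Then, for $p\in(1,2]$,
\begin{equation}\label{eq:two}
\frac{\lambda}{c_p}\le\alpha_p\le\frac\lambda2,\qquad\text{where}\quad c_p=\frac{p-(2-p)\,\smin^{2-2/p}}{p-1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:lim}
\lim_{p\to1^+}\alpha_p=\alpha_1 .
\end{equation}
\end{theorem}

\begin{remark}
The theorem contains \eqref{eq:LL}. Indeed, $c_p\le p/(p-1)$ is obvious, and $\smin^{2-2/p}\ge1+(2-2/p)\log\smin$ gives
\[
c_p\le2-\frac{2(2-p)}{p}\log\smin\le2p(2-\log\smin).
\]
Since $c_2=2$, the two bounds in \eqref{eq:two} agree at $p=2$.
\end{remark}

\subsection{Reduction to scalars}
For $p\ge1$ we write $\theta=1-1/p\in[0,1)$. Given $A>0$, put
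\[
X_s=\gs^{-s}(A^s)\quad(s\in\mathbb R),\qquad \sS_\theta(A)=\cS_p(X_{1-\theta}),\qquad \sE_\theta(A)=\cE_p(X_{1-\theta}).
\]
Every $X>0$ has the form $X_{1-\theta}$, with $A=\gs^{1/p}(X)^p$. So \eqref{eq:bec} says that $\alpha_p\sS_\theta(A)\le\sE_\theta(A)$ for all $A>0$. Both sides are homogeneous of degree one in $A$.

Let $A$ have eigenvalues $a_i$ and orthonormal eigenvectors $u_i$. On pairs of indices, define a probability measure and a positive function by
\[
\mu(i,k)=\si_k|\ip{u_i}{v_k}|^2,\qquad f(i,k)=a_i/\si_k .
\]
Expanding in the two eigenbases gives
\begin{equation}\label{eq:moments}
\tr(\si X_s)=\tr(\si^{1-s}A^s)=\mu[f^s].
\end{equation}
Finally, for $x,y>0$, define the symmetric nonnegative kernel
\[
K_\theta(x,y)=\frac14\int_y^xt^{\theta-1}\,dt\int_y^xt^{-\theta}\,dt .
\]

\begin{lemma}\label{lem:rep}
For $A>0$, we have
\begin{equation}\label{eq:S}
\sS_\theta(A)=\frac{\mu[f]-\mu[f^{1/p}]^p}{\theta}\quad(\theta>0),\qquad
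\sS_0(A)=\mu[f\log f]-\mu[f]\log\mu[f],
\end{equation}
and, for every $\theta\in[0,1)$,
\begin{equation}\label{eq:E}
\sE_\theta(A)=\sum_{j,i,l}|\ip{u_i}{V_ju_l}|^2\,K_\theta\big(e^{\omega_j/2}a_i,\,e^{-\omega_j/2}a_l\big).
\end{equation}
Moreover, $\sS_\theta(A)\to\sS_0(A)$ and $\sE_\theta(A)\to\sE_0(A)$ as $\theta\to0^+$.
\end{lemma}

\begin{proof}
The first formula in \eqref{eq:S} follows from $\norm{X_{1-\theta}}_{p,\si}^p=\tr A$ and \eqref{eq:moments}. The second follows from $\gs(X_1)=A$ and $\tr(A(\log A-\log\si))=\mu[f\log f]$. Differentiating $\mu[f^{1-\theta}]^{1/(1-\theta)}$ at $\theta=0$ shows that $\sS_\theta(A)\to\sS_0(A)$.

For $\theta>0$ we have $I_{\hat p,p}(X_{1-\theta})=X_\theta$, so that
\begin{equation}\label{eq:Etheta}
\sE_\theta(A)=-\frac{\ip{X_\theta}{\cL X_{1-\theta}}_\si}{4\theta(1-\theta)} .
\end{equation}
By \eqref{eq:comm},
\[
[V_j,X_s]=\gs^{-s}(B_{j,s}),\qquad B_{j,s}=e^{-s\omega_j/2}V_jA^s-e^{s\omega_j/2}A^sV_j .
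\]
The powers of $\si$ cancel in \eqref{eq:ibp}, leaving $-\ip{X_\theta}{\cL X_{1-\theta}}_\si=\sum_j\tr(B_{j,\theta}^*B_{j,1-\theta})$. With $x=e^{\omega_j/2}a_i$ and $y=e^{-\omega_j/2}a_l$, we have
\[
\ip{u_i}{B_{j,s}u_l}=(y^s-x^s)\ip{u_i}{V_ju_l},\qquad
K_\theta(x,y)=\frac{(x^\theta-y^\theta)(x^{1-\theta}-y^{1-\theta})}{4\theta(1-\theta)}.
\]
This proves \eqref{eq:E} for $\theta>0$. By \eqref{eq:ibp}, we may replace $X_\theta$ by $X_\theta-\mi$ in \eqref{eq:Etheta}. Since $(X_\theta-\mi)/\theta\to\log A-\log\si$, we get $\sE_\theta(A)\to\sE_0(A)$, and hence \eqref{eq:E} for $\theta=0$.
\end{proof}

\begin{lemma}\label{lem:K}
For $x,y>0$ and $\theta\in[0,1)$,
\begin{equation}\label{eq:K}
K_\theta(x,y)\ge K_{1/2}(x,y)\qquad\text{and}\qquad K_\theta(x,y)\ge\frac{K_0(x,y)}{1+\theta\,|\log(x/y)|}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. For the second, we may assume $\theta>0$ and $r=\log(x/y)>0$. Using $e^{\theta r}\ge1+\theta r$, we find
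\[
\int_y^xt^{\theta-1}\,dt=x^\theta\,\frac{1-e^{-\theta r}}{\theta}\ge\frac{x^\theta r}{1+\theta r},\qquad
\int_y^xt^{-\theta}\,dt\ge x^{-\theta}(x-y).
\]
Multiply these two estimates and note that $K_0(x,y)=(x-y)r/4$.
\end{proof}

\subsection{Two-sided estimates of $\alpha_p$}

\begin{proof}[Proof of the lower bound in \eqref{eq:two}]
Put $g=\sqrt f$ and $q=2/p\in[1,2)$. Rescale $A$ so that $\mu[g]=1$, and let $V=\mu[g^2]-1=\mu[(g-1)^2]$. Apply \eqref{eq:E}, the first bound in \eqref{eq:K}, and then \eqref{eq:PI} with $Y=X_{1/2}$. Since $\ip YY_\si=\tr A=\mu[g^2]$ and $\tr(\si Y)=\mu[g]$, we obtain
\begin{equation}\label{eq:energy}
\sE_\theta(A)\ge\sE_{1/2}(A)=-\ip{Y}{\cL Y}_\si\ge\lambda V .
\end{equation}

Next, $1=\tr(\si^{1/2}A^{1/2})\ge(\smin a_i)^{1/2}$ for every $i$, so $g\le1/\smin$. On the interval $(0,1/\smin]$, which contains $1$, the second derivative of $t^q$ is at least $q(q-1)\smin^{2-q}$. Taylor's formula at $t=1$ therefore gives
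\[
\mu[g^q]\ge1+\frac{q(q-1)}2\,\smin^{2-q}\,V .
\]
By Bernoulli's inequality and $pq=2$, it follows that $\mu[g^q]^p\ge1+(q-1)\smin^{2-q}V$. Hence, by \eqref{eq:S},
\[
\sS_\theta(A)=\frac{1+V-\mu[g^q]^p}{\theta}\le\frac{1-(q-1)\smin^{2-q}}{\theta}\,V=c_pV .
\]
Together with \eqref{eq:energy}, this proves $\alpha_p\ge\lambda/c_p$.
\end{proof}

The upper bound is the usual linearization. We carry it out along an eigenvector, where the Dirichlet form is a derivative of the entropy.

\begin{proof}[Proof of the upper bound in \eqref{eq:two}]
Since $\cL$ commutes with taking adjoints, there is a self-adjoint $U\ne0$ with $\cL U=-\lambda U$. It is KMS-orthogonal to $\mi$, that is, $\tr(\si U)=0$. Let $C=\gs^{1/p}(U)$ and, for small $\ep$,
\[
N(\ep):=\cS_p(\mi+\ep U)=\hat p\,\big(\tr\big((\si^{1/p}+\ep C)^p\big)-1\big).
\]
Then
\[
N'(\ep)=p\hat p\,\tr\big(C(\si^{1/p}+\ep C)^{p-1}\big)=p\hat p\,\ip{I_{\hat p,p}(\mi+\ep U)}{U}_\si .
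\]
So $N(0)=N'(0)=0$ and $\cE_p(\mi+\ep U)=\lambda\ep N'(\ep)/4$. The derivative formula for matrix functions \cite[Theorem V.3.3]{Bha} gives
\[
N''(0)=p^2\sum_{k,l}|\ip{v_k}{Cv_l}|^2\int_0^1\big(t\si_k^{1/p}+(1-t)\si_l^{1/p}\big)^{p-2}dt>0 .
\]
Now \eqref{eq:bec} reads $4\alpha_pN(\ep)\le\lambda\ep N'(\ep)$. Dividing by $\ep^2$ and letting $\ep\to0$ yields $2\alpha_p\le\lambda$.
\end{proof}

\subsection{Relation between $\alpha_p$ and $\alpha_1$}

\begin{proof}[Proof of \eqref{eq:lim}]
Fix $A>0$ and let $p\to1^+$ in $\alpha_p\sS_\theta(A)\le\sE_\theta(A)$. By Lemma \ref{lem:rep}, $(\limsup_{p\to1^+}\alpha_p)\,\sS_0(A)\le\sE_0(A)$. Hence $\limsup_{p\to1^+}\alpha_p\le\alpha_1$.

For the other direction, suppose that $\tr A=\mu[f]=1$, so that $f\le1/\smin$. The elementary bounds $1-m^p\le p(1-m)$ and $1-f^{-\theta}\le\theta\log f$ give
\begin{equation}\label{eq:SS}
\sS_\theta(A)\le\frac p\theta\,\mu\big[f(1-f^{-\theta})\big]\le p\,\sS_0(A)\le p\log\frac1{\smin}.
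\end{equation}
Let $\beta>\liminf_{p\to1^+}\alpha_p$. Then there are $p_n\to1^+$ and states $A_n>0$ such that, with $\theta_n=1-1/p_n$,
\begin{equation}\label{eq:seq}
0\le\sE_{\theta_n}(A_n)<\beta\,\sS_{\theta_n}(A_n)\le\beta p_n\sS_0(A_n).
\end{equation}
In particular, $\sS_0(A_n)>0$, and $\sE_{\theta_n}(A_n)$ is bounded by \eqref{eq:SS}. Passing to a subsequence, we may assume that the eigenvalues of $A_n$ converge to numbers $a_i\ge0$ with sum $1$, and that the eigenvectors converge to an orthonormal basis $(u_i)$.

We claim that all the $a_i$ are positive. If not, the projection $P$ onto the span of $\{u_i:a_i>0\}$ is not a scalar. Thus $\cL P\ne0$, and $[V_j,P]\ne0$ for some $j$ by \eqref{eq:alicki}. This means that $\ip{u_i}{V_ju_l}\ne0$ for a pair $i,l$ such that exactly one of $a_i,a_l$ vanishes. Consider the term $(j,i,l)$ of \eqref{eq:E} for $A_n$, and let $x_n,y_n$ be the arguments of its kernel. Its weight and $|x_n-y_n|$ have positive limits, while $|\log(x_n/y_n)|\to\infty$. By the second bound in \eqref{eq:K},
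\[
K_{\theta_n}(x_n,y_n)\ge\frac{|x_n-y_n|}{4\big(\theta_n+|\log(x_n/y_n)|^{-1}\big)}\longrightarrow\infty .
\]
All terms of \eqref{eq:E} are nonnegative, so $\sE_{\theta_n}(A_n)\to\infty$. This contradiction proves the claim.

By the claim, there is an $R<\infty$ such that $|\log(x/y)|\le R$ in every term of \eqref{eq:E}, for every $A_n$. The MLSI, the second bound in \eqref{eq:K}, and \eqref{eq:seq} now give
\[
\alpha_1\sS_0(A_n)\le\sE_0(A_n)\le(1+\theta_nR)\,\sE_{\theta_n}(A_n)\le(1+\theta_nR)\,p_n\beta\,\sS_0(A_n).
\]
Dividing by $\sS_0(A_n)$ and letting $n\to\infty$, we get $\alpha_1\le\beta$. Thus $\alpha_1\le\liminf_{p\to1^+}\alpha_p$, and Theorem \ref{thm:main} is proved.
\end{proof}

\begin{remark}
The estimates that \cite{LL} records for other exponents follow in the same way. Our proof of $\alpha_p\le\lambda/2$ applies verbatim to every real $p\notin\{0,1\}$. For $p>2$ we have $q=2/p<1$, and \eqref{eq:energy} still holds. Convexity gives $g^{q-1}\ge1-(1-q)(g-1)$. Multiplying by $g$ and averaging, we get $\mu[g^q]\ge1-(1-q)V$, and hence $\mu[g^q]^p\ge1-(p-2)V$. Thus $\sS_\theta(A)\le pV$ and $\alpha_p\ge\lambda/p$, which improves \cite[Remark 3.21]{LL}.
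\end{remark}

\section{Conclusions and discussion}\label{sec:disc}

In the variable $A=\gs^{1/p}(X)^p$, the interpolation theorem reduces to scalar estimates on the sums \eqref{eq:S} and \eqref{eq:E}. Letting $p\to1^+$ in Theorem \ref{thm:main} also recovers a bound of the familiar form
\[
\frac{\lambda}{2-2\log\smin}\le\alpha_1\le\frac\lambda2 ,
\]
with no log-Sobolev inequality as an intermediate step. We end with two limitations of the argument.
\begin{itemize}
\item The constant $c_p$ improves on \eqref{eq:LL}, but it is not optimal for $p$ near $1$. In that range, inserting the log-Sobolev constants of \cite{BDR,GW} into the longer argument of \cite{LL} does better, by a factor of about two when $\smin$ is small.
\item Like the proof in \cite{LL}, ours gives no rate in \eqref{eq:lim}. It also does not give a comparison between $\alpha_p$ and $\alpha_1$ with constants independent of $\si$, as is available in the classical and tracial cases \cite{APS,GJXZ}.
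\end{itemize}

\begin{thebibliography}{99}

\bibitem{APS} R. Adamczak, B. Polaczyk and M. Strzelecki, \emph{Modified log-Sobolev inequalities, Beckner inequalities and moment estimates}, J. Funct. Anal. 282 (2022), 109349.

\bibitem{Ali} R. Alicki, \emph{On the detailed balance condition for non-Hamiltonian systems}, Rep. Math. Phys. 10 (1976), 249--258.

\bibitem{Bar} I. Bardet, \emph{Estimating the decoherence time using non-commutative functional inequalities}, arXiv:1710.01039.

\bibitem{Bec} W. Beckner, \emph{A generalized Poincar\'e inequality for Gaussian measures}, Proc. Amer. Math. Soc. 105 (1989), 397--400.

\bibitem{BDR} S. Beigi, N. Datta and C. Rouz\'e, \emph{Quantum reverse hypercontractivity: its tensorization and application to strong converses}, Comm. Math. Phys. 376 (2020), 753--794.

\bibitem{Bha} R. Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169, Springer, 1997.

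\bibitem{BT} S. G. Bobkov and P. Tetali, \emph{Modified logarithmic Sobolev inequalities in discrete settings}, J. Theoret. Probab. 19 (2006), 289--336.

\bibitem{CM} E. A. Carlen and J. Maas, \emph{Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance}, J. Funct. Anal. 273 (2017), 1810--1869.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, \emph{Logarithmic Sobolev inequalities for finite Markov chains}, Ann. Appl. Probab. 6 (1996), 695--750.

\bibitem{GJXZ} L. Gao, M. Junge, Z. Xu and H. Zhang, \emph{Noncommutative $L_p$-Poincar\'e inequalities}, arXiv:2610.25277.

\bibitem{GW} L. Gao and L. Wang, \emph{Quantum entropy contraction and factorization from hypercontractivity}, arXiv:2609.20753.

\bibitem{KT} M. J. Kastoryano and K. Temme, \emph{Quantum logarithmic Sobolev inequalities and rapid mixing}, J. Math. Phys. 54 (2013), 052202.

\bibitem{LL} B. Li and J. Lu, \emph{Interpolation between modified logarithmic Sobolev and Poincar\'e inequalities for quantum Markovian dynamics}, J. Stat. Phys. 190 (2023), 161; arXiv:2207.06422.

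\bibitem{NS} M. Nussbaum and A. Szko\l a, \emph{The Chernoff lower bound for symmetric quantum hypothesis testing}, Ann. Statist. 37 (2009), 1040--1057.

\bibitem{OZ} R. Olkiewicz and B. Zegarlinski, \emph{Hypercontractivity in noncommutative $L_p$ spaces}, J. Funct. Anal. 161 (1999), 246--285.

\bibitem{TPK} K. Temme, F. Pastawski and M. J. Kastoryano, \emph{Hypercontractivity of quasi-free quantum semigroups}, J. Phys. A 47 (2014), 405303.

\end{thebibliography}

\end{document}
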